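# Exact $z=3/2$ scaling without superdiffusion in a pseudofermionic anyon chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the anyon-Hubbard chain have found a dynamical exponent $z=3/2$ for number fluctuations at statistical angle $\theta=\pi$, and have interpreted it as superdiffusion. Here we derive this exponent from the same Hamiltonian, at $\theta=\pi$, $U=0$ and any filling, for a family of paired initial states. Using an exact SU(1,1) symmetry, we prove that all multi-time moments of the half-chain particle number converge on the time scale $L^{3/2}/J$, where $L$ is the chain length. The limit is a set of independent Jaynes–Cummings models, which determines the scaling function and every cumulant. Transport on the same paired background is nevertheless diffusive in the bulk, with diffusion constant exactly $J$, whereas free bosons are ballistic by both measures. Exchange statistics can therefore produce an exact $z=3/2$ collapse in a system that is not superdiffusive.

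---

*Introduction—* One-dimensional anyons can be described as bosons with a density-dependent tunneling phase [1], and this model has been realized with ultracold atoms [2]. Yang *et al.* [3] recently simulated quenches from the state $|\cdots111\cdots\rangle$. At $\theta=\pi$ and $U=0$, their half-chain number fluctuations collapse as a function of $t/L^{3/2}$, and their correlation transport distance grows as $t^{2/3}$. The evidence consists of chains with up to 14 sites for the collapse and times $Jt\le5$ for the growth law. The universality class was left open.

Collapses of this kind are usually read through Family–Vicsek scaling, in which one exponent controls both growth and saturation [4]. The value $3/2$ then suggests Kardar–Parisi–Zhang (KPZ) transport, as in integrable magnets [5]. For soft-core anyons, however, exact dynamical results concern mainly two particles. They include a doublon eigenstate and a space of zero modes [6], and bound states in the continuum [6,7]. With a three-body constraint there is also a tower of scar states, whose perturbations have been simulated [8]. This leaves two questions: can $z=3/2$ be derived at finite filling as $L\to\infty$, and does it imply superdiffusion?

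We answer both for a family of paired states of the unconstrained pseudofermion chain. The exponent $3/2$ is exact, and we obtain the full scaling limit. It does not imply superdiffusion, since the bulk exponent is exactly 2. Our initial states differ from the Fock state of Ref. [3], whose long-time behavior we do not determine. All proofs are given in the Supplemental Material (SM).

*Model and method—* We consider an open chain of even length $L$,

$$
H=-J\sum_{j=1}^{L-1}\big(a_j^\dagger a_{j+1}+\text{h.c.}\big)+\frac U2\sum_j n_j(n_j-1),\qquad a_j=b_j\,e^{i\theta\sum_{k<j}n_k},\tag{1}
$$

with bosons $b_j$ and no occupation cutoff. Unless stated otherwise, $\theta=\pi$ and $U=0$. Operators on different sites then anticommute, while $[a_j,a_j^\dagger]=1$. It follows that

$$
\Big[H,\sum_j f_j\,a_j^{\dagger2}\Big]=-2J\sum_j(f_{j+1}-f_j)\,a_j^\dagger a_{j+1}^\dagger .\tag{2}
$$

Thus $H$ commutes with the su(1,1) algebra generated by $\sum_ja_j^{\dagger2}$, $\sum_ja_j^2$ and the particle number $\hat N$.

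This algebra is familiar from Green's construction of parabosons [9], and its role here resembles that of $\eta$ pairing [10]. A hidden SU(2) symmetry [11] was used in Ref. [8] to reduce one local perturbation of a simplified spin-1 model to a two-body problem. We use the same idea, and extend it to any fixed number of excitations.

The symmetry gives a zero-energy product eigenstate at every filling $\bar n>0$,

$$
|\Omega\rangle=R|0\rangle,\qquad R=\exp\Big[\frac r2\sum_j(a_j^{\dagger2}-a_j^2)\Big],\qquad \bar n=\sinh^2r .\tag{3}
$$

Its on-site number variance is $\chi=2\bar n(\bar n+1)$. Let $N_A$ and $N_B$ count the particles in the two halves, and define the imbalance

$$
X=\frac{N_A-N_B}{\sqrt{\chi L}} .\tag{4}
$$

We study the evolution from the states

$$
|\psi_F\rangle\propto P_N\,F(X)|\Omega\rangle,\qquad F(x)=\int e^{\zeta x}\,d\mu(\zeta).\tag{5}
$$

Here $P_N$ projects onto the even particle number $N$ closest to $\bar nL$. The measure $\mu$ is any compactly supported complex measure on $\mathbb C$ with $F\not\equiv0$.

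Three choices are useful. The choice $F=1$ is stationary. Before projection, $F=e^{\zeta x}$ gives a product state with a density step of order $L^{-1/2}$. The filter $F=[\sin(ax)/ax]^2$ with large $a$ gives a nearly flat state, with an arbitrarily small fraction of the stationary variance.

As in Ref. [3], $\Delta N(t)$ is the standard deviation of $N_A$ at time $t$. At fixed $N$, $\Delta N^2=(\chi L/4)\,\mathrm{Var}\,X$.

*Exact finite-size scaling—* For each odd $m>0$, introduce an oscillator $A_m$ and a two-level system $\sigma_m$. Set

$$
H_{\rm JC}=2\pi\sum_{m\ \rm odd}m\,\big(A_m^\dagger\sigma_m^-+A_m\sigma_m^+\big),\qquad
x=\sum_{m\ \rm odd}w_m(A_m+A_m^\dagger),\qquad
w_m=\frac{2\sqrt2\,\sin(\pi m/2)}{\pi m}.\tag{6}
$$

Each term of $H_{\rm JC}$ is a resonant Jaynes–Cummings model [12], and $\sum_m w_m^2=1$. Let $|{\rm vac}\rangle$ be the unexcited state, and let $|F\rangle\propto F(x)|{\rm vac}\rangle$ be normalized.

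**Theorem 1.** *For every $\bar n>0$, $F$ and $p$, with $t_i=\tau_iL^{3/2}/J$,*

$$
\lim_{L\to\infty}\langle\psi_F|X(t_1)\cdots X(t_p)|\psi_F\rangle=\langle F|x(\tau_1)\cdots x(\tau_p)|F\rangle ,\tag{7}
$$

*where $x(\tau)$ evolves under $H_{\rm JC}$. The convergence is uniform for bounded $\tau_i$. The same limit holds without the projection $P_N$.*

The first consequence is an exact collapse of the number fluctuations,

$$
\frac{\Delta N(t)^2}{\chi L/4}\longrightarrow\Phi_F\!\Big(\frac{Jt}{L^{3/2}}\Big),\qquad
\Phi_F(\tau)=\sigma^2+8(1-\sigma^2)|\tau|+O(\tau^2).\tag{8}
$$

Here $\sigma^2$ is the initial variance of $x$, and the full function $\Phi_F$ is given in Eq. (S17). It is independent of the filling. For $\sigma\ne1$ it is continuous and not constant, which fixes $z=3/2$. At unit filling, Eq. (8) reads $\Delta N^2\simeq L\,\Phi_F$.

Second, the stationary autocorrelation is a triangle wave of period one,

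$$
C(\tau)=\langle x(\tau)x\rangle=\sum_mw_m^2\cos(2\pi m\tau)=1-4|\tau|,\qquad|\tau|\le\tfrac12 .\tag{9}
$$

It revives completely at $t=L^{3/2}/J$.

Third, the fluctuations are not Gaussian. In the stationary state,

$$
\langle x(\tau)^2x^2\rangle-1-2C(\tau)^2=2\sum_mw_m^4\big[\cos(2\sqrt2\,\pi m\tau)-\cos^2(2\pi m\tau)\big],\tag{10}
$$

which is strictly negative at $\tau=1$.

*Diffusive transport in the bulk—* We next take $L\to\infty$ at fixed time in the state $|\Omega\rangle$. Let $G(k,t)$ be the spatial Fourier transform of $\chi^{-1}\langle n_j(t)n_0\rangle_c$. We also consider the mean-square transfer across the central bond,

$$
W(t)^2=\langle[N_A(t)-N_A(0)]^2\rangle .
$$

In a state with sharp $N_A$ and no mean transfer, $W$ would equal $\Delta N$.

**Theorem 2.** *For every $\bar n>0$, as $t\to\infty$ in the infinite chain,*

$$
G\big(q/\sqrt{Jt},\,t\big)\to e^{-q^2},\qquad W(t)^2\simeq2\chi\sqrt{Jt/\pi}.\tag{11}
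$$

*The law for $W$ also holds in a finite chain for $1\ll Jt\le cL$, with $c>0$ a constant.*

This is normal diffusion with $D=J$. Free bosons have an analogous stationary state, obtained by replacing $r$ with $(-1)^jr$ on site $j$. The two statistics compare as follows.

| | Bosons, $\theta=0$ | Pseudofermions, $\theta=\pi$ |
|---|---|---|
| Bulk $W(t)^2$ | $4\chi Jt/\pi$ | $2\chi\sqrt{Jt/\pi}$ |
| Bulk exponent | $1$ | $2$ |
| $\langle X(t)X\rangle$ | $\sum_mw_m^2\,\mathcal J_0(2\pi mJt/L)$ | $C(Jt/L^{3/2})$ |
| Collapse exponent | $1$ | $3/2$ |

Here $\mathcal J_0$ is the Bessel function.

Family–Vicsek scaling with $z=3/2$ would require $W^2\propto t^{2/3}$, independently of $L$, before saturation. Instead, $W^2\propto t^{1/2}$ for $Jt\le cL$. On the scale $L^{3/2}$, Eq. (9) gives $W^2\simeq2\chi Jt/\sqrt L$ up to half a period. The usual relation between the growth and collapse exponents therefore fails.

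*Quantum interference and the two exponents—* A density wave on $|\Omega\rangle$ is the image under $R$ of a doublon wave on the vacuum. The doublon can break up to the left or to the right. At total momentum $k$, the two amplitudes add to $2\sqrt2J|\cos[(k+\theta)/2]|$, which vanishes at $k=\pi-\theta$ [6,7]. The continuum of separated particles at that momentum has width $8J|\sin(\theta/2)|$.

For bosons this width is zero, and the motion is ballistic. For $\theta\neq0$, a doublon detuned by a small momentum $\kappa$ decays at the rate $J\kappa^2/|\sin(\theta/2)|$. At $\theta=\pi$, the symmetry turns this two-body rate into diffusion at finite filling.

In a finite chain, the rate $J\kappa^2\sim J/L^2$ is smaller than the level spacing $J/L$, so the decay cannot proceed. However, fermion pairs with momenta $k$ and $\pi-k$ have exactly zero energy. Each odd standing doublon wave couples to exactly one such pair. The coupling is the gradient, of order $1/L$, times the amplitude $L^{-1/2}$ for the two fermions to be adjacent. This gives Rabi oscillations at frequency $2\pi mJ/L^{3/2}$, and Pauli exclusion makes each pair a two-level system.

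Collisions between excitations produce terms of the same order $L^{-3/2}$. The main work of the proof is to show that they drop out.

*Experimental accessibility—* Equations (9) and (11) follow from a two-anyon amplitude, Eq. (S2), which belongs to the particle-number sector realized in Ref. [2]. Testing Eqs. (8) and (10) requires the statistical phase at all occupations. The three-tone drive omits that phase for the process $|2,1\rangle\to|1,2\rangle$ [3], and would need to be extended.

*Conclusion—* We have derived $z=3/2$ for the pseudofermionic anyon-Hubbard chain at arbitrary filling, together with the scaling function and all cumulants. For these states the limit is a Jaynes–Cummings theory, and the bulk is diffusive. A finite-size collapse with $z=3/2$ is thus not sufficient evidence for superdiffusion or KPZ behavior in this model.

The theorems require $\theta=\pi$ and $U=0$. They concern nonthermal states containing, on average, a bounded number of excitations above the paired condensate, and they do not address entanglement growth. Whether the same mechanism contributes to the collapse found for $|\cdots111\cdots\rangle$ remains open. Measuring the bulk and collapse exponents independently in larger systems would test this.

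---

# Supplemental Material

We set $J=1$ and replace $a_j$ by $(-1)^ja_j$, which leaves $n_j$ and $R$ unchanged. Then $H=\sum_{jk}h_{jk}a_j^\dagger a_k$, where $h$ is the adjacency matrix of the chain. We write $\nabla f_j=f_{j+1}-f_j$.

## I. Symmetry and the rotated frame

Since $R$ preserves every local parity, $R^\dagger a_jR=a_j\cosh r+a_j^\dagger\sinh r$. For $j\neq k$, the pair terms in $R^\dagger(a_j^\dagger a_k+a_k^\dagger a_j)R$ are anticommutators and vanish. The hopping term is multiplied by $\cosh^2r-\sinh^2r=1$. Hence $R^\dagger HR=H$ and $H|\Omega\rangle=0$.

The density transforms as

$$
R^\dagger(n_j-\bar n)R=\sqrt{\chi/2}\,\big(a_j^{\dagger2}+a_j^2\big)+(2\bar n+1)\,n_j .\tag{S1}
$$

With $|2_j\rangle$ a doublon on an otherwise empty chain, this gives

$$
\langle\Omega|n_j(t)\,n_k|\Omega\rangle_c=\chi\,\langle2_j|e^{-iHt}|2_k\rangle .\tag{S2}
$$

Define $K^\dagger(f)=\sum_jf_ja_j^{\dagger2}/\sqrt2$ for real $f$. Let $s_j=L^{-1/2}$ on the left half and $s_j=-L^{-1/2}$ on the right half. Then

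$$
R^\dagger XR=K^\dagger(s)+K(s)+\frac{2\bar n+1}{\sqrt\chi}\sum_js_jn_j .\tag{S3}
$$

The Cauchy–Schwarz inequality gives $\|K(f)\psi\|\le\|f\|\,\|\hat N\psi\|$. Taking adjoints in each number sector gives $\|K^\dagger(f)\psi\|\le\|f\|\,\|(\hat N+2)\psi\|$. The last term of Eq. (S3) is $O(L^{-1/2})\hat N$.

Sections II–IV work in the rotated frame, with a bounded particle number as $L\to\infty$.

## II. Doublon–fermion representation

Write $n_j=2\ell_j+o_j$ with $o_j\in\{0,1\}$. Introduce auxiliary bosons $d_j$ and fermions $c_j$, and identify

$$
\prod_j\big(a_j^{\dagger2}/\sqrt2\big)^{\ell_j}\,a_{j_1}^\dagger\cdots a_{j_p}^\dagger|0\rangle
\;\longleftrightarrow\;
\prod_j(d_j^\dagger)^{\ell_j}\,c_{j_1}^\dagger\cdots c_{j_p}^\dagger|0\rangle ,
$$

where $j_1<\dots<j_p$ are the sites with $o_j=1$.

Both bases are orthogonal. The ratio of squared norms is $\prod_j n_j!/(2^{\ell_j}\ell_j!)$. It lies between $1$ and $(\sum_j n_j)!$, and equals $1$ when no two auxiliary particles share a site. The two norms are therefore equivalent, uniformly in $L$, and we use either in estimates.

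Acting on this basis,

$$
a_j^\dagger=c_j^\dagger+\sqrt2\,d_j^\dagger c_j,\qquad a_j=c_j+\sqrt2\,a_j^\dagger d_j .
$$

Substitution gives $H=H_0+V+V^\dagger+V_1+V_2$, with

$$
\begin{aligned}
H_0&=\sum_{jk}h_{jk}c_j^\dagger c_k,\qquad
V=\sqrt2\sum_{jk}h_{jk}\,d_j^\dagger c_jc_k,\qquad
V^\dagger=\sqrt2\sum_jc_j^\dagger c_{j+1}^\dagger\nabla d_j,\\
V_1&=2\sum_j\big(d_{j+1}^\dagger c_j^\dagger c_{j+1}-d_j^\dagger c_{j+1}^\dagger c_j\big)\nabla d_j,\qquad
V_2=2\sqrt2\sum_jd_j^\dagger d_{j+1}^\dagger c_jc_{j+1}\nabla d_j .
\end{aligned}\tag{S4}
$$

The pair operators become

$$
K^\dagger(f)=\sum_jf_jd_j^\dagger,\qquad K(f)=\sum_jf_j\big(1+2d_j^\dagger d_j+2c_j^\dagger c_j\big)d_j .\tag{S5}
$$

We will use the following elementary bound. On states with bounded particle number, a creation polynomial $O^\dagger$ of bounded degree has norm at most a constant times $\|O^\dagger|0\rangle\|$.

## III. Action of the Hamiltonian on slow states

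### A. Modes and dressing

Let $\Lambda=L+1$. For odd $\nu$, define

$$
u_\nu(j)=\sqrt{\tfrac2\Lambda}\,\sin\Big[\Big(\frac\pi2-\frac{\pi\nu}{2\Lambda}\Big)j\Big],\qquad
\varepsilon_\nu=2\sin\frac{\pi\nu}{2\Lambda}.
$$

These satisfy $hu_\nu=\varepsilon_\nu u_\nu$. Those with $|\nu|<\Lambda$ form an orthonormal basis, and each of the others is zero or $\pm$ a basis vector.

Let $f_m(j)=\sqrt{2/\Lambda}\cos(\pi mj/\Lambda)$ for $m\ge1$, and $f_0=\Lambda^{-1/2}$. These are orthonormal as $L\to\infty$. Viewed as a diagonal matrix, $f_m$ obeys

$$
f_mu_\nu=(2\Lambda)^{-1/2}(u_{\nu-2m}+u_{\nu+2m}),\qquad m\geq1.\tag{S6}
$$

Define

$$
B_m^\dagger=\sum_jf_m(j)d_j^\dagger,\qquad
\gamma_\nu^\dagger=\sum_ju_\nu(j)c_j^\dagger,\qquad
Z_m^\dagger=\gamma_m^\dagger\gamma_{-m}^\dagger\quad(m\text{ odd}).
$$

For an antisymmetric matrix $M$, let $\Pi^\dagger(M)=\sum_{jk}M_{jk}c_j^\dagger c_k^\dagger$. Then

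$$
[V^\dagger,B_m^\dagger]=\Pi^\dagger\big([h,f_m]\big)/\sqrt2,\qquad
[H_0,\Pi^\dagger(M)]=\Pi^\dagger(hM+Mh).
$$

We cancel the nonresonant part of the first commutator by choosing, in the eigenbasis of $h$,

$$
(M_m)_{\nu\nu'}=-\frac1{\sqrt2}\,\frac{\varepsilon_\nu-\varepsilon_{\nu'}}{\varepsilon_\nu+\varepsilon_{\nu'}}\,(f_m)_{\nu\nu'}\quad(\nu'\ne-\nu),\qquad (M_m)_{\nu,-\nu}=0 .
$$

By Eq. (S6), the only resonant entries have $\nu=-\nu'=\pm m$, which requires odd $m$. The dressed operator $D_m^\dagger=B_m^\dagger+\Pi^\dagger(M_m)$ therefore satisfies

$$
[H_0+V^\dagger,D_m^\dagger]=g_mZ_m^\dagger,\qquad
g_m=\frac{2\varepsilon_m}{\sqrt\Lambda}\simeq\frac{2\pi m}{L^{3/2}}\quad(m\text{ odd}),\tag{S7}
$$

with $g_m=0$ for even $m$.

For fixed $m$, the matrix $M_m$ has the properties

$$
\|M_m\|_2=O(L^{-1/2}),\qquad
hM_m=-\frac{[h,f_m]}{2\sqrt2}+E_m,\quad\|E_m\|_2=O(L^{-3/2}),\qquad
(M_m)_{j,j\pm1}=0,\tag{S8}
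$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We verify them in order.

On the entries allowed by Eq. (S6), $|\varepsilon_\nu-\varepsilon_{\nu\pm2m}|=O(1/L)$, while

$$
|\varepsilon_\nu+\varepsilon_{\nu\pm2m}|=4\Big|\sin\frac{\pi(\nu\pm m)}{2\Lambda}\Big|\cos\frac{\pi m}{2\Lambda}\ \ge\ {\rm const}\,\frac{|\nu\pm m|}{L}.
$$

Hence $\|M_m\|_2^2=O(L^{-1})\sum_{n\neq0}n^{-2}$, and also $\|[h,M_m]\|_2=O(L^{-3/2})$.

For the second property, write $2hM_m=(hM_m+M_mh)+[h,M_m]$. The bracket equals $-[h,f_m]/\sqrt2$, apart from resonant entries of size $O(L^{-3/2})$.

For the third, multiplication by $(-1)^j$ maps $u_\nu$ to $-u_{-\nu}$, and so leaves $M_m$ invariant. Thus $M_m$ connects only sites of equal parity.

### B. Contractions

A *slow state* is a product of finitely many $D_m^\dagger$ and distinct $\gamma_\nu^\dagger$ acting on $|0\rangle$, with indices fixed as $L\to\infty$. Its energy is $E_\psi=\sum\varepsilon_\nu$. Its *bare* version has $B_m^\dagger$ in place of $D_m^\dagger$, and differs from it by $O(L^{-1/2})$ in norm.

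A *local term* is a vector $\sum_j\omega^j\varphi_jQ_j^\dagger\,\psi'$. Here $\psi'$ is a bare slow state, $\varphi_j=O(L^{-2})$, $\nabla\varphi_j=O(L^{-3})$, and

$$
Q_j^\dagger=d_j^\dagger\ \text{ with }\omega=-1,\qquad\text{or}\qquad
Q_j^\dagger=d_j^\dagger\big(c_{j+1}^\dagger-c_{j-1}^\dagger\big)\ \text{ with }\omega=\pm i .\tag{S9}
$$

**Lemma 1.** *For a slow state $\psi$,*

$$
H\psi=E_\psi\psi+\sum_{D_m}g_m\,\psi\big[D_m^\dagger\to Z_m^\dagger\big]
+\sum_{\{\nu,\nu'\}}\frac{\varepsilon_\nu-\varepsilon_{\nu'}}{\sqrt\Lambda}\,\psi\big[\gamma_\nu^\dagger\gamma_{\nu'}^\dagger\to D_{|\nu-\nu'|/2}^\dagger\big]
+\text{local terms}+O(L^{-2}).\tag{S10}
$$

*The sums run over the factors of $\psi$, and each fermion pair is made adjacent before it is replaced.*

*Proof.* The Hamiltonian (S4) is normal ordered, so $H\psi$ is the sum of its contractions with the factors of $\psi$. We use $|u_\nu|,|f_m|=O(L^{-1/2})$ and $|\nabla f_m|=O(L^{-3/2})$. In a term of size $O(L^{-3/2})$, exchanging bare and dressed factors costs $O(L^{-2})$. The possible contractions are the following.

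1. $H_0+V^\dagger$ acts on single factors. By Eq. (S7), this gives the first two terms of Eq. (S10).

2. $V$ on $\gamma_\nu^\dagger\gamma_{\nu'}^\dagger$ gives $\sqrt2(\varepsilon_\nu-\varepsilon_{\nu'})\sum_ju_\nu(j)u_{\nu'}(j)\,d_j^\dagger$. Since
$$
\Lambda\,u_\nu(j)u_{\nu'}(j)=\cos\frac{\pi(\nu-\nu')j}{2\Lambda}-(-1)^j\cos\frac{\pi(\nu+\nu')j}{2\Lambda},
$$
this is the third term of Eq. (S10) plus a local term with $\omega=-1$.

3. $V$ on both fermions of one $\Pi^\dagger(M)$ gives $2\sqrt2\sum_j(hM)_{jj}\,d_j^\dagger$. This vanishes by Eq. (S8).

4. $V$ on $\gamma_\nu^\dagger$ and one fermion of $\Pi^\dagger(M_m)$ gives
$$
-2\sqrt2\sum_ju_\nu(j)\,d_j^\dagger\big[(h-\varepsilon_\nu)M_mc^\dagger\big]_j=\sum_ju_\nu(j)\,d_j^\dagger\big([h,f_m]c^\dagger\big)_j+O(L^{-2}).
$$

5. $V_1$ on $B_m^\dagger\gamma_\nu^\dagger$ gives $-2\sum_ju_\nu(j)\,d_j^\dagger([h,f_m]c^\dagger)_j$. We have $([h,f]c^\dagger)_j=\nabla f_j\,c_{j+1}^\dagger-\nabla f_{j-1}\,c_{j-1}^\dagger$, and $u_\nu$ is a sum of slowly modulated waves $(\pm i)^j$. Cases 4 and 5 are therefore local terms with $\omega=\pm i$, up to $O(L^{-2})$.

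6. $V$ on fermions from two different factors $\Pi^\dagger(M)$ and $\Pi^\dagger(M')$ gives terms $\sum_jd_j^\dagger(Mc^\dagger)_j(hM'c^\dagger)_j$. Each row of $hM'$ has norm $O(L^{-3/2})$, and $\|M\|_2=O(L^{-1/2})$. These terms are $O(L^{-2})$.

7. Every remaining contraction of $V_1$ or $V_2$ contains $\nabla f_m$. It also contains either a factor $\|M\|_2$ or the norm of $u_\nu(j)u_{\nu'}(j+1)$, both $O(L^{-1/2})$. These terms are $O(L^{-2})$. ∎

## IV. Removal of the local terms

The local terms have size $L^{-3/2}$, the same as $g_m$. A zero-energy bound state overlapping with them would enter the scaling limit. We show that there is none.

On the infinite chain, consider Bloch sums $\sum_j\omega^jY_j^\dagger|0\rangle$, where $Y_j^\dagger$ are the translates of a finite creation polynomial with a given particle number. With the physical norm per site, they span a Hilbert space on which $H$ is bounded and self-adjoint.

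**Lemma 2.** *In each case of Eq. (S9), $\sum_j\omega^jQ_j^\dagger|0\rangle$ lies in the closure of the range of $H$.*

*Proof.* For $\omega=-1$, Eq. (S4) gives directly

$$
H\sum_j(-1)^jc_j^\dagger c_{j+1}^\dagger|0\rangle=-2\sqrt2\sum_j(-1)^jd_j^\dagger|0\rangle .
$$

The cases $\omega=\pm i$ are complex conjugates, so take $\omega=i$. Define

$$
e_r=\sum_ni^n\,d_{n-r}^\dagger c_n^\dagger|0\rangle,\qquad
T_{p,q}=\sqrt2\sum_ni^{\,n+q-p}\,c_{n-p}^\dagger c_n^\dagger c_{n+q}^\dagger|0\rangle\quad(p,q\ge1),
$$

and set $T_{p,q}=0$ if $p$ or $q$ is zero. The vector in the lemma is $-i(e_1+e_{-1})$. It suffices to show that it is orthogonal to every normalizable $\Psi$ with $H\Psi=0$.

Equation (S4) gives, for $r\ge2$ and $p,q\geq1$,

$$
\begin{aligned}
-iHe_r&=e_{r-1}-e_{r+1}+T_{1,r}-T_{1,r-1},\\
-iHe_{-r}&=e_{-r-1}-e_{-r+1}+T_{r,1}-T_{r-1,1},\\
-iHT_{p,q}&=T_{p+1,q}-T_{p-1,q}-T_{p,q+1}+T_{p,q-1}+T_{p+1,q-1}-T_{p-1,q+1}\\
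&\quad+2\delta_{p1}(e_{q+1}-e_q)+2\delta_{q1}(e_{-p-1}-e_{-p}).
\end{aligned}\tag{S11}
$$

Let $\lambda_r=\langle\Psi|e_r\rangle$ and $y_{p,q}=\langle\Psi|T_{p,q}\rangle$. These tend to zero at infinity, and they make the right sides of Eq. (S11) vanish.

The resulting equations are invariant under $\lambda_r\to\lambda_{-r}$, $y_{p,q}\to-y_{q,p}$. After adding the reflected solution, we may assume $\lambda_r=\lambda_{-r}$. We must then show that $\lambda_1=0$.

The first two equations telescope to

$$
y_{1,r}=\lambda_r+\lambda_{r+1}=-y_{r,1}\qquad(r\ge1).
$$

Taking $r=1$ gives $y_{1,1}=0$ and $\lambda_2=-\lambda_1$.

Multiply the third equation by $(-1)^q$ and sum over $q\geq1$. The $y$ terms telescope, leaving

$$
y_{p-1,1}+y_{p,1}-2(\lambda_{p+1}-\lambda_p)+2\delta_{p1}\sum_{q\ge1}(-1)^q(\lambda_{q+1}-\lambda_q)=0 .\tag{S12}
$$

For $p\ge2$, this says $3\lambda_{p+1}=-\lambda_{p-1}$. Thus

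$$
(\lambda_1,\lambda_2,\lambda_3,\dots)=\lambda_1\big(1,-1,-\tfrac13,\tfrac13,\tfrac19,-\tfrac19,\dots\big),
$$

and the series in Eq. (S12) sums to $2\lambda_1$. The equation for $p=1$ becomes $8\lambda_1=0$. ∎

**Lemma 3.** *For every local term $v$ and every $\delta>0$, there are vectors $\eta_L$ of bounded particle number such that $\|\eta_L\|\to0$ and $\limsup_L L^{3/2}\|H\eta_L-v\|\le\delta$.*

*Proof.* By Lemma 2 and the boundedness of $H$, we can choose a finite polynomial $Y_0^\dagger$ for which $H\sum_j\omega^jY_j^\dagger|0\rangle$ is within $\delta'$ of $\sum_j\omega^jQ_j^\dagger|0\rangle$.

On the finite chain, put $Y^\dagger=\sum_j\omega^j\varphi_jY_j^\dagger$, omitting translates that do not fit. Its norm is $O(L^{-3/2})$. Consider the vector

$$
HY^\dagger|0\rangle-\sum_j\omega^j\varphi_jQ_j^\dagger|0\rangle .
$$

The coefficient of a configuration near site $j$ is $\varphi_j$ times its coefficient in the Bloch problem, up to $O(L^{-3})$. The exceptions are a bounded number of configurations at the ends, with coefficients $O(L^{-2})$. The norm of this vector is therefore at most ${\rm const}\,\delta'L^{-3/2}+O(L^{-2})$, with a constant independent of $\delta'$.

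Take $\eta_L=Y^\dagger\psi'$. Contractions of $H$ with $\psi'$ alone contribute $O(L^{-5/2})$, because $\|H\psi'\|=O(1/L)$. Contractions involving both $Y^\dagger$ and $\psi'$ evaluate at least one slow wave function within a bounded distance of $j$. This costs a factor $O(L^{-1/2})$, so they contribute $O(L^{-2})$. Choosing $\delta'$ small proves the lemma. ∎

## V. Proof of Theorem 1

### A. Time evolution

Add decoupled oscillators $A_m$, for even $m\ge0$, to the limiting theory. On polynomials in $A_m^\dagger$ and $\sigma_m^+$ applied to $|{\rm vac}\rangle$, define $I_L$ by

$$
A_m^\dagger\to B_m^\dagger,\qquad\sigma_m^+\to Z_m^\dagger,\qquad|{\rm vac}\rangle\to|0\rangle .
$$

This is consistent because the $Z_m^\dagger$ commute and square to zero. Configurations in which two auxiliary particles share a site have total weight $O(1/L)$. Hence $I_L$ preserves physical inner products as $L\to\infty$.

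Apply Lemma 1 to the dressed version of $I_L\phi$, whose terms all have $E_\psi=0$. The replacements $D_m^\dagger\to Z_m^\dagger$, and those with $\nu'=-\nu$, both have coefficient $g_m$. Together they reproduce $L^{-3/2}H_{\rm JC}$ to leading order.

A replacement with $\nu'\ne-\nu$ gives $\alpha\psi'$, where $\alpha=O(L^{-3/2})$ and $|E_{\psi'}|=|\varepsilon_\nu+\varepsilon_{\nu'}|\ge{\rm const}/L$. Lemma 1 applied to $\psi'$ shows that

$$
\alpha\psi'=H\big(\alpha\psi'/E_{\psi'}\big)+O(L^{-2}).
$$

Such a term is therefore removed by a correction of norm $O(L^{-1/2})$. Lemma 3 removes the local terms.

Consequently, for every polynomial vector $\phi$ and every $\delta>0$, there are vectors $\phi_L$ with

$$
\|\phi_L-I_L\phi\|\to0,\qquad\limsup_L\big\|L^{3/2}H\phi_L-I_LH_{\rm JC}\phi\big\|\le\delta .\tag{S13}
$$

The Hamiltonian $H_{\rm JC}$ conserves the excitation number of each mode. Every polynomial vector is thus a finite sum of polynomial eigenvectors. If $H_{\rm JC}\phi=E\phi$, then Eq. (S13) and unitarity of the physical evolution give

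$$
\limsup_L\big\|\big(e^{-i\tau L^{3/2}H}-e^{-i\tau E}\big)I_L\phi\big\|\le|\tau|\delta .
$$

Since $\delta$ is arbitrary, for all polynomial $\phi$ we obtain

$$
\big\|e^{-i\tau L^{3/2}H}I_L\phi-I_Le^{-i\tau H_{\rm JC}}\phi\big\|\to0,\tag{S14}
$$

uniformly for bounded $\tau$.

### B. The observable

By Eq. (S5), $K^\dagger(f_m)I_L\phi=I_LA_m^\dagger\phi$. The extra terms in $K(f_m)$ require two slow particles on one site and are $O(1/L)$. Hence $\|K(f_m)I_L\phi-I_LA_m\phi\|\to0$.

The overlap of $s$ with $f_m$ tends to $w_m$, which is zero for even $m$. Therefore

$$
\Big\|s-\sum_{m\le m_0}w_mf_m\Big\|^2\to\sum_{m>m_0}w_m^2 .
$$

Truncate $s$ in Eq. (S3) at $m_0$, apply Eq. (S14) between successive operators, and then let $m_0\to\infty$. The bounds of Sec. I control the truncation uniformly in $L$. This proves Eq. (7) in the state $|\Omega\rangle$.

The same argument applies jointly to $X_0=(\hat N-N)/\sqrt{\chi L}$. Its limit is the decoupled variable $x_0=A_0+A_0^\dagger$.

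### C. Initial states and fixed particle number

The vector $R^\dagger e^{\zeta X+i\xi X_0}|\Omega\rangle$ is a product over sites. For bounded complex $\zeta$ and $\xi$, Eq. (S1) shows that each factor is $|0\rangle+O(L^{-1/2})|2\rangle+O(L^{-1})$. Each factor is also a multiple of a squeezed vacuum with squeezing $O(L^{-1/2})$, so this expansion holds in the norm weighted by $2^{n_j/2}$. It follows that, uniformly in $L$,

$$
\big\|2^{\hat N/2}R^\dagger e^{\zeta X+i\xi X_0}|\Omega\rangle\big\|\le{\rm const}.\tag{S15}
$$

By Cauchy's estimates, the Taylor series in $\zeta$ and $\xi$ converges uniformly in $L$ in this weighted norm. Each $R^\dagger X(t)R$ costs at most one power of $\hat N+1$. Section V B can therefore be applied term by term. Integrating over $\mu$ proves Eq. (7) without $P_N$.

The projection commutes with $X(t)$. On states of even particle number,

$$
P_N=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{i\vartheta(\hat N-N)}\,d\vartheta .
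$$

Put $\vartheta=\xi/\sqrt{\chi L}$. At fixed $\xi$, inserting $e^{i\xi X_0}$ multiplies the limiting correlator by $e^{-\xi^2/2}$. It remains to justify integration over $\xi$.

Each factor of $R^\dagger e^{i\vartheta\hat N}|\Omega\rangle$ is empty with probability $(1+2\chi\sin^2\vartheta)^{-1/2}$. Including $e^{\zeta X}$ changes a normalized factor by $O(L^{-1/2})$. Once $|\xi|$ exceeds a constant, the sites are therefore occupied independently, with probability at least $p_0={\rm const}\,\vartheta^2$.

A binomial variable $\mathcal B$ with parameters $L$ and $p_0$ satisfies $\mathbb E(1+\mathcal B)^{-2}\le2/(Lp_0)^2$. Hence

$$
\big\|(\hat N+1)^{-1}R^\dagger e^{i\xi X_0}e^{\zeta X}|\Omega\rangle\big\|\le\frac{\rm const}{1+\xi^2}.
$$

The compensating factor $\hat N+1$ acts on the bra and is controlled by Eq. (S15). Dominated convergence applies, and the Gaussian integral over $\xi$ cancels against the normalization. ∎

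## VI. Scaling functions

Consider one mode, with Hamiltonian $A^\dagger\sigma^-+A\sigma^+$ and $\hat q=A+A^\dagger$. In time $s$, it evolves as

$$
|n,\downarrow\rangle\mapsto\cos(s\sqrt n)\,|n,\downarrow\rangle-i\sin(s\sqrt n)\,|n-1,\uparrow\rangle .\tag{S16}
$$

In the vacuum this gives $\langle\hat q(s)\hat q\rangle=\cos s$ and $\langle\hat q(s)^2\hat q^2\rangle=1+2\cos(\sqrt2s)$. Cumulants of independent modes add, which proves Eq. (10). Equation (9) follows from the Fourier series of the triangle wave.

For general $F$, define the vacuum expectation values

$$
\mathcal G_p(\zeta',\zeta;s)=e^{-(\zeta+\zeta')^2/2}\,\big\langle e^{\zeta'\hat q}\,\hat q(s)^p\,e^{\zeta\hat q}\big\rangle .
$$

These are coherent-state matrix elements, given as convergent series by Eq. (S16). Write $\mathcal G_{p,m}=\mathcal G_p(w_m\zeta',w_m\zeta;2\pi m\tau)$.

Let $\mathcal E$ denote the average with normalized complex weight proportional to $e^{(\zeta+\zeta')^2/2}\,d\mu^*(\zeta')\,d\mu(\zeta)$, where $\mu^*$ is the measure representing $F^*$. Factorization over modes gives

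$$
\Phi_F(\tau)=\mathcal E\Big[\Big(\sum_mw_m\mathcal G_{1,m}\Big)^2+\sum_mw_m^2\big(\mathcal G_{2,m}-\mathcal G_{1,m}^2\big)\Big]-\Big(\mathcal E\sum_mw_m\mathcal G_{1,m}\Big)^2 .\tag{S17}
$$

To expand at small $\tau$, we use four properties of $\mathcal G_p$.

- It is entire in $(\zeta',\zeta)$, with parity $(-1)^p$.
- It is even in $s$, by conjugation with $\sigma^z$.
- Its second $s$ derivative is bounded for all real $s$ and bounded $(\zeta',\zeta)$. This holds because the excitation number is conserved and has finite moments in coherent states.
- At $s=0$, $\mathcal G_1=\zeta+\zeta'$ and $\mathcal G_2-\mathcal G_1^2=1$.

To lowest order in $(\zeta',\zeta)$, we also have $\mathcal G_1=(\zeta+\zeta')\cos s$ and $\mathcal G_2=1$. Together these facts give

$$
\mathcal G_{1,m}=w_m(\zeta+\zeta')\cos(2\pi m\tau)+O(|w_m|^3m^2\tau^2),\qquad
\mathcal G_{2,m}-\mathcal G_{1,m}^2=1+O(w_m^2m^2\tau^2).
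$$

Since $\sum_mw_m^4m^2<\infty$, Eq. (S17) becomes

$$
\Phi_F(\tau)=1-(1-\sigma^2)\,C(\tau)^2+O(\tau^2).
$$

Inserting Eq. (9) proves Eq. (8).

## VII. Bulk diffusion and free bosons

### A. Proof of Theorem 2

By Eq. (S2), $G(k,t)$ is the survival amplitude of a doublon with momentum $k$. In the relative coordinate [7], the doublon is attached with amplitude $v$ to the end of a half-line with hopping $h_k$. Up to phases that can be gauged away,

$$
v=2\sqrt2\,|\sin(k/2)|,\qquad h_k=2|\cos(k/2)| .
$$

Inside the band, the doublon resolvent is $[E-v^2(E-i\sqrt{4h_k^2-E^2})/(2h_k^2)]^{-1}$. For $|k|<\pi/2$ there are no bound states, since $v^2<2h_k^2$. Thus

$$
G(k,t)=\int_{-2h_k}^{2h_k}\rho_k(E)\cos(Et)\,dE,\qquad
\rho_k(E)=\frac{v^2\sqrt{4h_k^2-E^2}}{2\pi\,[\,v^4+(h_k^2-v^2)E^2\,]} .\tag{S18}
$$

As $k\to0$, the probability density $k^2\rho_k(k^2e)$ converges pointwise to $1/[\pi(1+e^2)]$. By Scheffé's lemma it converges in $L^1$. Taking the Fourier transform gives $G(q/\sqrt t,t)\to e^{-q^2}$.

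For two anyons at general $\theta\neq0$, the same argument applies near $k=\pi-\theta$ with $v=2\sqrt2|\cos[(k+\theta)/2]|$. It gives the decay rate quoted in the main text.

Now let $|{\rm b}\rangle$ have one particle on each end of the central bond. Equation (2) gives $H\sum_{j\le L/2}|2_j\rangle=-\sqrt2\,|{\rm b}\rangle$. Using Eq. (S1),

$$
W(t)^2=4\chi\,\langle{\rm b}|\frac{1-\cos Ht}{H^2}|{\rm b}\rangle
\ \xrightarrow{\,L\to\infty\,}\ 
2\chi\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{1-G(k,t)}{4\sin^2(k/2)} .\tag{S19}
$$

For $|k|\le\pi/3$ we have $h_k^2-v^2\ge1$, so $\rho_k(E)\le2v^2/(\pi E^2)$. This implies $1-G\le2v^2t$. For all $k$, we also have $0\le1-G\le2$. After substituting $k=q/\sqrt t$, dominated convergence gives

$$
\frac{W^2}{\sqrt t}\to\frac\chi\pi\int_{-\infty}^\infty\frac{1-e^{-q^2}}{q^2}\,dq=\frac{2\chi}{\sqrt\pi}.
$$

Finally, expand the first expression in Eq. (S19) in powers of $t$. The finite and infinite chains agree up to an order proportional to $L$, and $H$ is bounded on two particles. Their difference is therefore exponentially small for $t\le cL$, if $c$ is small enough. ∎

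### B. Free bosons

At $\theta=0$, $H$ commutes with $\sum_j(-1)^jb_j^{\dagger2}$, so the staggered squeezed state is stationary. Wick's theorem gives

$$
\langle n_j(t)n_k\rangle_c=\chi\,|(e^{-iht})_{jk}|^2 .
$$

In the infinite chain, $G(k,t)=\mathcal J_0(4t\sin(k/2))$. The integral in Eq. (S19), which expresses only number conservation, still applies. Using $\int_0^\infty[1-\mathcal J_0(u)]u^{-2}du=1$, we find $W^2\simeq4\chi t/\pi$.

In the finite chain, $\langle X(t)X\rangle={\rm Tr}[s\,e^{iht}s\,e^{-iht}]$, with $s$ viewed as a diagonal matrix. Expand $s$ in the $f_m$ as in Sec. V B. By Eq. (S6), $f_m$ connects levels whose energies differ by $\pm(2\pi m/L)\sin k+O(L^{-2})$, where $k\in(0,\pi)$ is the single-particle wave number. Terms with different $m$ vanish in the limit. Averaging over $k$ at fixed $t/L$ gives $\sum_mw_m^2\,\mathcal J_0(2\pi mt/L)$.
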